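\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{center}
{\Large\textbf{Almost Flat Bott Families and the Coarse Novikov Conjecture for Finite Products}}

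\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Guo, Luo and Wang that the coarse Novikov conjecture holds for a finite product of bounded geometry spaces, each admitting a fibred coarse embedding into a Hilbert space, a Hadamard manifold or an $\ell^p$-space. For one factor, an explicit homotopy deforms the Bott elements centred at the points of a Rips complex into a slowly varying family of unitaries. Such families can be multiplied, and they pair to zero with a $K$-homology class whose coarse index vanishes. No twisted Roe algebra, Mayer--Vietoris argument or induction over faces is needed.
\end{abstract}

\section{Introduction}

The coarse Novikov conjecture predicts that a coarse $K$-homology class of a metric space is determined by its index in the $K$-theory of the Roe algebra. A counterexample of bounded geometry has recently been announced \cite{OAI26}, but the conjecture holds under many geometric hypotheses. These include coarse embeddability into Hilbert space \cite{Yu00}, and fibred coarse embeddability into Hilbert space \cite{CWY13,FS14} or into an $\ell^p$-space \cite{GLWZ24}.

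Fibred coarse embeddability does not pass to products, since the bounded exceptional set of one factor becomes unbounded in the product. Zhang \cite{Zhang24} proved a product theorem for the coarse Baum--Connes conjecture with filtered coefficients. Guo, Wang and Zhang \cite{GWZ25} treated products of sparse fibred coarsely embeddable spaces. Guo, Luo and Wang then obtained the general case.

\begin{theorem}[{\cite[Theorem 1.1]{GLW26}}]\label{main}
Let $X_1,\dots,X_N$ be proper metric spaces of bounded geometry. Suppose that each has a fibred coarse embedding into a Hilbert space, a Hadamard manifold or an $\ell^p$-space with $1\le p<\infty$, where the target may depend on the factor. Then $X_1\times\dots\times X_N$ satisfies the coarse Novikov conjecture.
\end{theorem}

As shown in \cite{GLW26}, this applies to products of box spaces of residually finite hyperbolic groups and of suitable warped cones.

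The proof in \cite{GLW26} first shows, by cutting and pasting, that a twisted assembly map relative to the faces of the product is an isomorphism. It combines this with Bott periodicity for each kind of target, and then removes the faces one at a time using iterated quotients by ghostly ideals. Our purpose is to give a simpler proof. From index theory it quotes only Paschke duality, classical Bott periodicity and basic $KK$-theory, including the universal coefficient theorem. The case $N=1$ is proved along the way and is not assumed.

The main idea is already visible for a coarse embedding $s$ into a Hilbert space $H$. Place a Rips complex in $\R^k$, extend $s$ to it affinely, and let $y\mapsto\bar y$ be a neighbourhood retraction. The Bott element centred at a point $x$ of the complex is given by the vector field $(y-x,w)$ on $\R^k\oplus H$. Put $v=s(\bar y)+w$, and let $\phi(v)$ be an average of the vertices $z$ for which $s(z)$ is almost nearest to $v$. Two linear homotopies give
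\[
(y-x,\ w)\ \simeq\ \bigl(y-x,\ v-s(x)\bigr)\ \simeq\ \bigl(y-\phi(v),\ v-s(x)\bigr).
\]
The last field depends on $x$ only through $s(x)$, so after rescaling $s$ it varies as slowly as we please. The formula is local, so it makes sense for fibred embeddings, and it adapts to all three targets. The exceptional set is removed in each factor before any product is formed, and so faces never arise.

Several ingredients come from earlier work. Pairing with almost flat data goes back to Gromov--Lawson \cite{GL83} and Connes--Gromov--Moscovici \cite{CGM93}. Our coefficient algebra is that of Higson--Kasparov--Trout \cite{HKT98}, realized by functions as in \cite{GWY21}. The vector fields on the targets are those of Kasparov \cite{Kas88} and, for $\ell^p$, of \cite{KY12,GLWZ24}. We approximate them in the manner of Leray--Schauder \cite{LS34}, and the term $y-\phi(v)$ is modelled on Dold's fixed point index \cite{Dold65}. The alternative between a ray and bounded components in Proposition~\ref{global} is taken from \cite{GLWZ24,GLW26}. Our contribution is the homotopy above and its use in place of the twisted assembly map.

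\medskip
\noindent\textbf{Organization.}
Section~2 recalls the assembly map and the Bott algebra. Section~3 constructs the slowly varying families for one space. Section~4 shows that they can be multiplied and proves a vanishing result. Section~5 deduces Theorem~\ref{main}, and then recovers the relative statement that accompanies it in \cite{GLW26}.

\section{Preliminaries}

Passing to nets, we take all coarse spaces to be discrete and of bounded geometry. Products carry the maximum metric, which is coarsely equivalent to the $\ell^2$-metric. Tensor products are minimal. We write $\cS=C_0(\T\setminus\{1\})$, trivially graded, and $\lambda$ for the identity function on $\T$.

\medskip
\noindent\textbf{Rips complexes.}
The complex $P_a(X)$ consists of the probability measures $x=(x_z)_{z\in X}$ whose support has diameter at most $a$. It is locally finite and finite-dimensional. For finitely supported probability measures put
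\[
d(x,x')=\sum_{z,z'}x_z\,x'_{z'}\,d(z,z').
\]
This function is continuous on each Rips complex and satisfies the triangle inequality. It is at most $a$ on pairs of points in one simplex of $P_a(X)$.

\medskip
\noindent\textbf{The assembly map.}
Let $\cH$ be an ample module over $P=P_a(X)$. Partition $P$ into Borel sets indexed by $z\in X$, each contained in the star of $z$, and let $1_z$ be the corresponding projections on $\cH$. An operator $T$ has \emph{finite propagation} if $1_zT1_{z'}=0$ whenever $d(z,z')$ is large enough. The algebra $D^*(P)$ is the norm closure of the finite propagation operators that commute with $C_0(P)$ modulo compacts. The Roe algebra $C^*(P)$ is its ideal of locally compact operators. Paschke duality \cite[Chapters 5 and 12]{HR00} gives
\[
K_j(P):=KK^j(C_0(P),\mathbb C)\cong K_{j+1}\bigl(D^*(P)/C^*(P)\bigr),
\]
and the boundary map is the index map $\mu:K_j(P)\to K_j(C^*(P))\cong K_j(C^*(X))$. It agrees with the map defined by localization algebras \cite{QR10}. The \emph{coarse Novikov conjecture} says that $\mu$ is injective on $\varinjlim_aK_*(P_a(X))$.

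\begin{lemma}\label{symmetry}
If $\xi\in K_j(P)$ and $\mu(\xi)=0$, then $\xi$ is represented by a Fredholm module $(\cH,F)$, graded if $j=0$, in which $F$ is a self-adjoint unitary and a norm limit of finite propagation operators.
\end{lemma}

\begin{proof}
By exactness $\xi$ lifts to $K_{j+1}(D^*(P))$. For a lift $[e]-[e']$ given by projections, take $F=(2e-1)\oplus(1-2e')$. For a lift given by a unitary $V$, take $F=\left(\begin{smallmatrix}0&V^*\\V&0\end{smallmatrix}\right)$.
\end{proof}

\noindent\textbf{The Bott algebra.}
Let $H=\ell^2(\mathbb N,\R)$ and $E=\R^k\oplus H$, with points $e=(y,w)$. The complex Clifford $C^*$-algebra $\Cliff(E)$ is generated by self-adjoint elements $c(e)$, linear in $e$, with $c(e)^2=\|e\|^2$. Define a unitary
\[
b(e)=-\exp(i\pi c(e))\quad\text{if }\|e\|\le1,\qquad b(e)=1\quad\text{if }\|e\|\ge1 .
\]
The map $b$ is $\pi$-Lipschitz.

Let $\Pi_n$ be the projection onto the span $V_n$ of the first $2n\ge k$ coordinates, and let $\gamma_n$ be the grading operator in $\Cliff(V_n)\cong\Mat_{2^n}(\mathbb C)$. The element $T_n(e)=\gamma_nc(e-\Pi_ne)$ is self-adjoint and commutes with $\Cliff(V_n)$. The substitution $(t,v)=(T_n(e),\Pi_ne)$ therefore identifies $C_0(\R\times V_n,\Cliff(V_n))$ with an algebra $\A_n\subseteq C_b(E,\Cliff(E))$. It turns $t\gamma_n+c(v)$ into $c(e)$, and $t^2+\|v\|^2$ into $\|e\|^2$. Since
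\[
T_n(e)=\gamma_n\bigl(\gamma_{n+1}T_{n+1}(e)+c(\Pi_{n+1}e-\Pi_ne)\bigr),
\]
we have $\A_n\subseteq\A_{n+1}$. The closure $\A$ of the union is the algebra of \cite{HKT98}, here regarded as ungraded. Bounded continuous functions of $y$ are central multipliers of $\A$.

In each $\A_n$, the unitary $b$ is the Bott generator of $K^1(\R^{2n+1})$. Hence
\[
\beta:\cS\to\A,\qquad \beta(g)=g(b),
\]
induces an isomorphism on $K$-theory. Both algebras are in the bootstrap class, so $\beta$ is a $KK$-equivalence \cite[\S23.10]{Bla98}.

Call a map $L$ defined on $O\times H$ \emph{completely continuous} if $L(o_n,w_n)\to L(o,w)$ in norm whenever $o_n\to o$ and $w_n\to w$ weakly.

\begin{lemma}\label{fields}
Let $Z$ be locally compact and metrizable, let $O\subseteq Z\times\R^k$ be open, and let $G:O\times H\to E$. Suppose that $L(\zeta,y,w)=G(\zeta,y,w)-(y,w)$ is completely continuous, and that $\|G\|\to\infty$ as $\|w\|\to\infty$, uniformly on compact subsets of $O$. Then for $\chi\in C_c(O)$ and $g\in\cS$, the function $\chi\cdot g(b(G))$, extended by zero, belongs to $C_0(Z,\A)$.
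\end{lemma}

\begin{proof}
Choose $\chi'\in C_c(\R)$ with $\chi'(\|e\|)=1$ wherever our function is non-zero. Put $G_n(\zeta,e)=e+\Pi_nL(\zeta,\Pi_ne)$. The product of $\supp\chi$ with a closed ball of $H$ in its weak topology is compact and metrizable. So $L$ is uniformly continuous on it and has compact image, whence $G_n\to G$ uniformly there. Thus our function is the uniform limit of $\chi\cdot\chi'(\|e\|)\,g(b(G_n))$. These functions lie in $C_0(Z,\A_n)$, because $c(G_n)$ is obtained by substitution from $t\gamma_n+c(v+\Pi_nL(\zeta,v))$.
\end{proof}

\section{Fibred coarse embeddings and almost flat Bott families}

\subsection{Fibred coarse embeddings and their targets}

A \emph{model space} is a Hadamard manifold or a real $\ell^p$-space with $1\le p<\infty$. Hilbert spaces are the case $p=2$. For a Hadamard manifold we also set $p=2$. Isometries are understood to be surjective.

\begin{definition}[\cite{CWY13}]
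A \emph{fibred coarse embedding} of $X$ into $M$ consists of copies $M_z$ of $M$, points $s(z)\in M_z$ for $z\in X$, and non-decreasing functions $\rho_\pm$ tending to infinity, subject to the following condition. For every $R$ there is a finite set $K\subseteq X$ such that each $o\notin K$ has isometries $t_o(z):M_z\to M$, $z\in B(o,R)$, with
\[
\rho_-(d(z,z'))\le d\bigl(t_o(z)s(z),\,t_o(z')s(z')\bigr)\le\rho_+(d(z,z')),
\]
and such that $t_o(z)t_{o'}(z)^{-1}$ is independent of $z\in B(o,R)\cap B(o',R)$.
\end{definition}

For $z,z'\notin K$ with $d(z,z')\le R$, the isometry $t_{zz'}=t_o(z)^{-1}t_o(z')$ does not depend on $o$. We have $t_{zz'}t_{z'z''}=t_{zz''}$ whenever all three are defined. There are only countably many $t_{zz'}$, so by passing to an invariant subspace we may assume that $M$ is separable.

A finitely supported probability measure on $M$ has a barycentre, namely its affine average or its Riemannian centre of mass. The barycentre is continuous in the weights, commutes with isometries, and lies in every closed ball containing the support. The next lemma contains everything else that we need about $M$.

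\begin{lemma}\label{model}
There is a trivializable real Hilbert bundle $TM$, on which the isometries of $M$ act orthogonally, and there are equivariant maps $\exp_m:T_mM\to M$ and $C_{m,m'}:T_mM\to T_mM$, for $m,m'\in M$, with the following properties.
\begin{enumerate}
\item[\textup{(1)}] $C_{m,m}=\id$ and $\|C_{m,m'}(w)\|^2=d(\exp_mw,m')^p$.
\item[\textup{(2)}] The map $(m,m',w)\mapsto C_{m,m'}(w)-w$ is completely continuous.
\item[\textup{(3)}] For every $\eps>0$ there is $\eta\in(0,1]$, depending only on $\eps$ and $p$, such that $\|C_{m,m'}(w)-C_{m,m''}(w)\|\le\eps$ whenever $\|C_{m,m'}(w)\|\le1$ and $d(m',m'')\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Hadamard manifold use the tangent bundle. Put $v=\exp_mw$, and let $C_{m,m'}(w)$ be the parallel transport of $-\exp_v^{-1}(m')$ along the geodesic from $v$ to $m$. Then (1) is clear, (2) is continuity in finite dimensions, and (3) holds because $\exp_v^{-1}$ is $1$-Lipschitz.

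For $M=\ell^p$, the Mazur map $\psi(v)_j=\operatorname{sign}(v_j)|v_j|^{p/2}$ is a bijection $\ell^p\to\ell^2$ with $\|\psi(v)\|_2^2=\|v\|_p^p$. It is uniformly continuous on bounded sets \cite[\S9.1]{BL00}. Put
\[
T_mM=\ell^2,\qquad \exp_mw=m+\psi^{-1}(w),\qquad C_{m,m'}(w)=\psi\bigl(\psi^{-1}(w)+m-m'\bigr).
\]
Isometries are affine. Their linear parts are orthogonal if $p=2$ and are signed permutations otherwise, by the Banach--Lamperti theorem. In both cases they act on $\ell^2$ and commute with $\psi$, which gives equivariance. Properties (1) and (3) follow from those of $\psi$. For (2), uniform continuity reduces us to the case where $m-m'$ is fixed and finitely supported. Then $C_{m,m'}(w)-w$ depends on, and takes values in, finitely many coordinates.
\end{proof}

\subsection{Almost flat Bott families}

\begin{definition}\label{flat}
Let $P=P_a(X)$, and let $U$ be a second countable locally compact space. A class $\kappa\in KK(C_0(U),C_0(P))$ is \emph{$(r,\eps)$-flat} if there are a separable $C^*$-algebra $B$, a $*$-homomorphism $\theta$ from $C_0(U)$ to the centre of the multiplier algebra $\mathcal M(B)$, a strictly continuous family of unitaries $(u_x)_{x\in P}$ in $\mathcal M(B)$, and a class $\alpha\in KK(B,\cS)$ such that:
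\begin{enumerate}
\item[(F1)] $\|u_x-u_{x'}\|\le\eps$ whenever $d(x,x')\le r$;
\item[(F2)] the formula $\Phi(g\otimes f)(x)=g(u_x)\theta(f)$ defines a $*$-homomorphism $\Phi$ from $\cS\otimes C_0(U)$ to $B\otimes C_0(P)$, and $[\Phi]\otimes_B\alpha=1_\cS\otimes\kappa$.
\end{enumerate}
A $*$-homomorphism is $(r,\eps)$-flat if its class is.
\end{definition}

Flatness is preserved by precomposition with a $*$-homomorphism $C_0(U')\to C_0(U)$. It is also preserved by sums, as one sees by taking $B=B_1\oplus B_2$.

\begin{proposition}\label{local}
Let $X$ admit a fibred coarse embedding into a model space. Let $a,r,\eps>0$ and $P=P_a(X)$. There are $D>\max(a,r)$ and a compact set $\Omega\subseteq Q=P_D(X)$ such that, for every open $U\subseteq Q\setminus\Omega$, the restriction map $C_0(U)\subseteq C_0(Q)\to C_0(P)$ is $(r,\eps)$-flat.
\end{proposition}

\begin{proof}
Take $\eta$ from Lemma~\ref{model}(3) for $\eps/\pi$. Rescaling the metric of $M$ gives a model space with the same $p$, so we may assume that $\rho_+(r+2a)\le\eta$. Choose $D>\max(a,r)$ with $\rho_-(D/2)>5$. Let $K$ be the exceptional set for $R=14D$, and let $\Omega$ consist of the $q\in Q$ with $d(q,z)\le7D$ for some $z\in K$.

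\smallskip
\noindent\emph{Step 1: a Euclidean neighbourhood.}
Let $k=2\dim Q+1$. Send the $n$-th point of $X$ to $(n,n^2,\dots,n^k)\in\R^k$, and extend affinely to all finitely supported probability measures. This embeds $Q$ as a closed polyhedron, so there is a retraction $y\mapsto\bar y$ of an open neighbourhood $\cN$ onto $Q$. Choose a continuous function $\delta:\R^k\to(0,1]$ such that
\begin{equation}\label{delta}
q\in Q,\ \ |y-q|\le\delta(y),\ \ y'\in[y,q]\quad\Longrightarrow\quad y'\in\cN\ \text{ and }\ d(\overline{y'},q)<2D .
\end{equation}
To find $\delta$, note that the pairs $(y',q)\in\R^k\times Q$ violating the conclusion form a closed set disjoint from the diagonal. Let $\delta(y)$ be the minimum of $1$ and half the distance from $(y,y)$ to that set. Now put
\[
W=\{y\in\cN:\bar y\in U\},\qquad B=\overline{C_0(W)\A},\qquad \theta(f)(y)=f(\bar y).
\]

\smallskip
\noindent\emph{Step 2: the vector fields.}
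For $y\in W$, the maps $t_{zz'}$ identify all the $M_z$ with $d(z,\bar y)\le7D$ with a single space $M_y$. For a probability measure $\nu$ on these vertices, let $s_y(\nu)\in M_y$ be the barycentre of the points $s(z)$ with weights $\nu_z$. Put $m_y=s_y(\bar y)$.

On the open set where the coordinate $\bar y_z$ is positive, $M_y$ is the fixed space $M_z$. So the spaces $T_{m_y}M_y$ form a Hilbert bundle over $W$, trivialized over each of these sets. Multiplying the trivializations by $\sqrt{\bar y_z}$ and taking their direct sum, we get a norm-continuous family of isometric embeddings $J_y:T_{m_y}M_y\to H$. For $w\in H$ put
\[
v=\exp_{m_y}(J_y^*w),\qquad w^\perp=w-J_yJ_y^*w,\qquad C_\nu(y,w)=w^\perp+J_y\,C_{m_y,s_y(\nu)}(J_y^*w).
\]
By Lemma~\ref{model}, the map $C_\nu(y,w)-w$ is completely continuous, with $(\nu,y)$ as the parameter, and
\begin{equation}\label{norm}
C_{\bar y}(y,w)=w,\qquad \|C_\nu(y,w)\|^2=\|w^\perp\|^2+d(v,s_y(\nu))^p .
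\end{equation}
Since $d(m_y,s_y(\nu))\le\rho_+(R)$, it follows that $\|C_\nu\|\to\infty$ uniformly as $\|w\|\to\infty$.

\smallskip
\noindent\emph{Step 3: almost nearest vertices.}
Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,5D]$ and to $0$ on $[6D,\infty)$. For $z\in X$ put
\[
h_z(y,w)=\chi(d(z,\bar y))\exp\bigl(\|w\|^2-\|C_z(y,w)\|^2\bigr),
\]
read as $0$ where the first factor vanishes. The exponent equals $-2\langle w,C_z-w\rangle-\|C_z-w\|^2$, so $h_z$ is completely continuous. Let $\phi(y,w)$ be the probability measure whose weight at $z$ is proportional to $(h_z-\frac12\max_{z'}h_{z'})_+$. It defines a completely continuous map into $\R^k$. On the open set
\[
O=\{(x,y)\in P\times W: d(x,\bar y)<4D\}
\]
we claim that
\begin{equation}\label{simplex}
\|C_x(y,w)\|<1\quad\Longrightarrow\quad x\text{ and }\phi(y,w)\text{ lie in one simplex of }Q .
\end{equation}
Indeed, let $z\in\supp\phi(y,w)$ and $z'\in\supp x$. By \eqref{norm}, $d(v,s_y(x))<1$. As $\rho_+(a)\le1$, this gives $d(v,s_y(z'))\le2$. Since $d(z',\bar y)\le5D$ and $h_z>h_{z'}/2$, we obtain
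\[
d(v,s_y(z))^p\le d(v,s_y(z'))^p+\log2\le2^p+1\le3^p .
\]
Hence $\rho_-(d(z,z'))\le5$, so $d(z,z')<D/2$. This proves \eqref{simplex}.

\smallskip
\noindent\emph{Step 4: the homotopy.}
Let $(\sigma,\tau)$ run along the two segments from $(0,0)$ to $(1,0)$ to $(1,1)$. For $(x,y)\in O$ put
\[
G_{\sigma,\tau}(x,y,w)=\left(\frac{y-(1-\tau)x-\tau\phi(y,w)}{\delta(y)},\ \ C_{(1-\sigma)\bar y+\sigma x}(y,w)\right)\in\R^k\oplus H .
\]
Suppose that $\|G_{\sigma,\tau}(x,y,w)\|<1$. Then $q=(1-\tau)x+\tau\phi(y,w)$ lies in one simplex of $Q$ with $x$. This is trivial if $\tau=0$, and follows from \eqref{simplex} if $\sigma=1$. Also $|y-q|<\delta(y)$, so \eqref{delta} gives
\begin{equation}\label{support}
\dist(y,Q)\le\delta(y)\qquad\text{and}\qquad d(x,\bar y)\le3D .
\end{equation}
For $f\in C_c(U)$, the pairs $(x,y)$ that satisfy \eqref{support} and $\bar y\in\supp f$ form a compact subset of $O$, again by \eqref{delta}. By Lemma~\ref{fields}, the formula
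\[
\Phi_{\sigma,\tau}(g\otimes f)=f(\bar y)\,g\bigl(b(G_{\sigma,\tau})\bigr),
\]
extended by zero, therefore defines a homotopy of $*$-homomorphisms $\cS\otimes C_0(U)\to B\otimes C_0(P)$.

Define $u_x(y,w)=b(G_{1,1}(x,y,w))$ for $(x,y)\in O$, and $u_x(y,w)=1$ otherwise. By \eqref{support} and Lemma~\ref{fields}, the product of $u-1$ with any function in $C_c(W)$ lies in $B\otimes C_0(P)$. So $(u_x)$ is a strictly continuous family of unitaries in $\mathcal M(B)$, and the associated map $\Phi$ is $\Phi_{1,1}$.

\smallskip
\noindent\emph{Step 5: verification of} (F1).
Let $d(x,x')\le r$ and fix $(y,w)$. If $u_x$ and $u_{x'}$ are not both $1$ there, we may assume that $\|G_{1,1}(x,y,w)\|<1$. Then $(x',y)\in O$ by \eqref{support}. The vertices of $x$ are within $r+2a$ of those of $x'$, so $d(s_y(x),s_y(x'))\le\eta$. On replacing $x$ by $x'$, the first component of $G_{1,1}$ does not change, and the second changes by at most $\eps/\pi$. Since $b$ is $\pi$-Lipschitz, (F1) follows.

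\smallskip
\noindent\emph{Step 6: verification of} (F2).
Let $\alpha$ be the class of the inclusion $B\subseteq\A$ followed by $[\beta]^{-1}$. The map $\Phi$ is homotopic to $\Phi_{0,0}$, and by \eqref{norm}
\[
\Phi_{0,0}(g\otimes f)=f(\bar y)\,g\Bigl(b\Bigl(\frac{y-x}{\delta(y)},w\Bigr)\Bigr).
\]
Regard this as a map into $\A\otimes C_0(P)$. First deform $f(\bar y)$ to $f(x)$ through $f(\overline{y'})$, with $y'$ moving linearly from $y$ to $x$. This is permitted by \eqref{delta}. Then deform $(y-x)/\delta(y)$ to $y$ through $(y-tx)/(1-t+t\delta(y))$, with $t$ going from $1$ to $0$. For $f\in C_c(U)$ both deformations have compact support in $(x,y)$, so Lemma~\ref{fields} applies. We arrive at $g\otimes f\mapsto\beta(g)\otimes f|_P$, which proves (F2).
\end{proof}

\subsection{Removing the exceptional set}

\begin{proposition}\label{global}
Let $X$ admit a fibred coarse embedding into a model space, and let $a,r,\eps>0$. For all sufficiently large $D'$, the restriction map $C_0(P_{D'}(X))\to C_0(P_a(X))$ is $(r,\eps)$-flat.
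\end{proposition}

\begin{proof}
Take $P$, $Q$, $D$ and $\Omega$ from Proposition~\ref{local}, and write $Q'=P_{D'}(X)$ with $D'\ge D$.

Suppose first that $Q$ has a non-compact component. Then it contains a proper ray. Take $D'$ so large that $\Omega$ and the origin of the ray lie in one simplex $\Delta$ of $Q'$. In the one-point compactification $Q'\cup\{\infty\}$, we can contract $\Delta$ to that origin and then slide it along the ray to $\infty$. By homotopy extension, the identity is homotopic, through maps equal to the identity near $\infty$, to a map $h$ with $h(\Delta)=\{\infty\}$. The restriction map is thus homotopic to
\[
C_0(Q')\xrightarrow{\ f\mapsto f\circ h|_Q\ }C_0(Q\setminus\Omega)\longrightarrow C_0(P),
\]
which is flat by Proposition~\ref{local}.

Suppose now that all components of $Q$ are compact. Let $Q_0$ be a non-empty finite union of components containing $\Omega$. Take $D'$ so large that $Q_0$ lies in one simplex of $Q'$. The restriction map is the sum of two orthogonal $*$-homomorphisms. One factors through $C_0(Q\setminus Q_0)$ and is flat by Proposition~\ref{local}. The other is homotopic to $f\mapsto f(o)1_{P\cap Q_0}$, where $o\in Q_0$. To see that this is flat, take $B=\cS$, $\alpha=1$ and $\theta(f)=f(o)$, and let $u_x=\lambda$ for $x\in Q_0$ and $u_x=1$ otherwise. Condition (F1) holds because points with $d(x,x')\le r<D$ lie in the same component of $Q$.
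\end{proof}

\section{Almost flat classes and higher index theory}

\subsection{Products}

Taking marginals gives a proper map $\pr:P_a(X_1\times X_2)\to P_a(X_1)\times P_a(X_2)$, written $x\mapsto(x_1,x_2)$. It satisfies $d(x_i,x_i')\le d(x,x')$.

\begin{lemma}\label{product}
For every $\eps>0$ there is $\eps'>0$ with the following property. If the classes $\kappa_i\in KK(C_0(U_i),C_0(P_a(X_i)))$, $i=1,2$, are $(r,\eps')$-flat, then their external product followed by $\pr^*$ is $(r,\eps)$-flat.
\end{lemma}

\begin{proof}
Let $\omega:\T^3\to\T\wedge\T\wedge\T\cong SU(2)$ be the collapse map, with base point $1$. The map $\beta_3:\cS\to\Mat_2(\cS^{\otimes3})$, $g\mapsto g(\omega)$, is a $KK$-equivalence by Bott periodicity. Given data $(B_i,\theta_i,u^i,\alpha_i)$ for $\kappa_i$, put
\begin{gather*}
B=\Mat_2(B_1\otimes B_2\otimes\cS),\qquad \theta=\theta_1\otimes\theta_2\otimes1,\\
u_x=\omega\bigl(u^1_{x_1}\otimes1\otimes1,\ 1\otimes u^2_{x_2}\otimes1,\ 1\otimes1\otimes\lambda\bigr).
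\end{gather*}
Approximating $\omega$ by trigonometric polynomials gives (F1), with $\eps'$ depending only on $\eps$. Up to the order of tensor factors, $\Phi$ is the composition of $\beta_3$, then $\Phi_1\otimes\Phi_2\otimes\id$, then $\pr^*$. So (F2) holds if $\alpha$ is $\alpha_1\otimes\alpha_2\otimes1_\cS$ followed by $[\beta_3]^{-1}$.
\end{proof}

\subsection{Vanishing}

A family $u=(u_x)$ as in Definition~\ref{flat} is a multiplier of $B\otimes C_0(P)$. It therefore acts on the Hilbert module $\cH\otimes B$. For an operator $F$ on $\cH$ we also write $F$ for $F\otimes1$.

\begin{lemma}\label{commutator}
Let $F$ be a contraction on $\cH$ that is a norm limit of finite propagation operators. There are $r,\eps>0$ such that $\|[F,u]\|\le3/2$ for every family $u$ satisfying \textup{(F1)}.
\end{lemma}

\begin{proof}
Choose $F'$ and $r\ge a$ such that $\|F-F'\|\le1/2$ and $1_zF'1_{z'}=0$ for $d(z,z')>r$. Let $n$ bound the cardinality of the $r$-balls of $X$. The operator $u'=\sum_z1_z\otimes u_z$ satisfies $\|u-u'\|\le\eps$. The matrix entries $1_zF'1_{z'}\otimes(u_{z'}-u_z)$ of $[F',u']$ have norm at most $2\eps$, and at most $n$ of them are non-zero in each row and column. Hence $\|[F,u]\|\le1+4\eps+2n\eps$. Take $\eps=1/(4n+8)$.
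\end{proof}

\begin{lemma}\label{degenerate}
On a countably generated Hilbert $B$-module, let $F$ be a self-adjoint unitary, $u$ a unitary, and $\theta$ a representation of $C_0(U)$ commuting with both. In the graded case let $F$ be odd and let $u$ and $\theta$ be even. Suppose that $\theta(f)[F,u]$ is compact for all $f$, and that $\|[F,u]\|<2$. Then the Kasparov module given by $F$ and $g\otimes f\mapsto g(u)\theta(f)$ represents zero in $KK^*(\cS\otimes C_0(U),B)$.
\end{lemma}

\begin{proof}
For $0\le t\le1/2$ the operator $u+t(FuF-u)$ is invertible. Let $u(t)$ be its unitary part. The operators $T$ with $\theta(f)T$ compact for all $f$ form an ideal in the commutant of $\theta$. Modulo this ideal, $u(t)$ equals $u$ and commutes with $F$. Replacing $u$ by $u(t)$ thus gives a homotopy of Kasparov modules. Since $(u+FuF)/2$ commutes with $F$, the module at $t=1/2$ is degenerate.
\end{proof}

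\begin{proposition}\label{vanishing}
Let $\xi\in K_*(P)$ with $\mu(\xi)=0$. There are $r,\eps>0$ such that $\kappa\otimes_{C_0(P)}\xi=0$ for every $(r,\eps)$-flat class $\kappa$.
\end{proposition}

\begin{proof}
Take $(\cH,F)$ from Lemma~\ref{symmetry} and $r,\eps$ from Lemma~\ref{commutator}. The class $[\Phi]\otimes_{C_0(P)}\xi$ is represented by $(\cH\otimes B,\Phi,F)$. The operator $\theta(f)[F,u]=[F,\theta(f)(u-1)]$ is compact, because $\theta(f)(u-1)\in B\otimes C_0(P)$. So the class vanishes by Lemma~\ref{degenerate}. Multiplying by $\alpha$ and using (F2), we get $1_\cS\otimes(\kappa\otimes_{C_0(P)}\xi)=0$. By Bott periodicity, tensoring with $1_\cS$ is an isomorphism.
\end{proof}

\section{Main result for product spaces}

\subsection{The coarse Novikov conjecture}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X=\prod_iX_i$, and let $\xi\in K_*(P_a(X))$ satisfy $\mu(\xi)=0$. Take $r$ and $\eps$ from Proposition~\ref{vanishing}. Apply Proposition~\ref{global} to each factor with a sufficiently small $\eps'$, and then apply Lemma~\ref{product} $N-1$ times. For some $D$, the map of marginals
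\[
\pr:P_a(X)\longrightarrow\prod_iP_D(X_i)
\]
then induces an $(r,\eps)$-flat $*$-homomorphism. Hence $\pr_*\xi=0$.

Forming product measures gives a proper map $\prod_iP_D(X_i)\to P_D(X)$. Its composition with $\pr$ is properly homotopic to the inclusion along straight lines, since $x$ and $x_1\otimes\dots\otimes x_N$ are both supported on $\prod_i\supp x_i$. Thus $\xi$ vanishes in $K_*(P_D(X))$.
\end{proof}

\subsection{The conjecture relative to faces}

Theorem~5.1 of \cite{GLW26} also contains a relative statement, which drives the induction there. We did not need it, but the same families prove it.

Fix points $o_i\in X_i$ and a non-empty set $I\subseteq\{1,\dots,N\}$. Let $Y\subseteq X$ be the union of the faces $\{z:z_i=o_i\}$, $i\in I$, and let $P=P_a(X)$. The ghostly ideal $I_G(Y)$ consists of the $T\in C^*(P)$ with $\sup_{z'}\|1_zT1_{z'}\|\to0$ as $d(z,Y)\to\infty$. Sorting the rows of $T$ by the nearest face shows that it is the sum of the ghostly ideals of the faces. So the iterated conjecture of \cite{GLW26} for these faces is the relative conjecture of \cite{GWZ25} for $(X,Y)$.

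As in \cite[\S4.2]{GLW26}, we take the standard identification of relative $K$-homology at infinity with $K$-homology modulo neighbourhoods of $Y$. That is, the group in question is $\varinjlim_nK_*(P^n)$, where
\[
P^n=\{x\in P:d(x_i,o_i)>n\text{ for all }i\in I\}.
\]
Let $D^*_Y\subseteq D^*(P)$ be the closure of the operators supported within a bounded distance of $Y$, and put $\mathcal I=I_G(Y)+D^*_Y$. Under Paschke duality, the relative index map $\varinjlim_nK_*(P^n)\to K_*(C^*(P)/I_G(Y))$ is the boundary map of
\[
0\longrightarrow C^*(P)/I_G(Y)\longrightarrow D^*(P)/\mathcal I\longrightarrow D^*(P)/(C^*(P)+D^*_Y)\longrightarrow0 .
\]

\begin{theorem}
Under the hypotheses of Theorem~\ref{main}, the relative index map is injective in the limit $a\to\infty$. That is, the relative coarse Novikov conjecture holds for $(X,Y)$.
\end{theorem}

\begin{proof}
As in Lemma~\ref{symmetry}, a class $\xi$ in the kernel is represented by a self-adjoint $F$ in a matrix algebra over $D^*(P)$, with $1-F^2\in\mathcal I$. For some $n$, the operator $1-F^2$ is within $1/2$ of one that is locally compact on $P^n$. Replace $F$ by $\max(-1,\min(1,2F))$. Then $F$ is a contraction, unchanged modulo $\mathcal I$, and it represents $\xi$ in $K_*(P^n)$. The same class is represented by the self-adjoint unitary
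\[
\widetilde F=\begin{pmatrix}F&S\\S&-F\end{pmatrix},\qquad S=(1-F^2)^{1/2}\in\mathcal I .
\]
Here functions act by zero on the second summand, which has the opposite grading in the graded case.

Take $r,\eps$ for $F$ from Lemma~\ref{commutator}. Construct the product family $u$ as in the proof of Theorem~\ref{main}, with one change. For $i\in I$, use Proposition~\ref{local} with
\[
U_i=\{q\in P_{D_i}(X_i):d(q,o_i)>n'\},
\]
where $n'$ is large. For $i\notin I$, let $U_i$ be the whole Rips complex supplied by Proposition~\ref{global}. The scales $D_i$ do not depend on $n'$. By \eqref{delta} and \eqref{support}, the homotopies for $i\in I$ involve only points $x_i$ within $3D_i$ of $U_i$. So for large $n'$, condition (F2) holds with $C_0(P^n)$ in place of $C_0(P)$.

The algebra $B$ is an algebra of functions. Evaluate it at a point, and let $\Sigma$ be the set of $x$ for which $u_x\ne1$ at that point. Recall that $\omega=1$ as soon as one of its arguments is $1$. By \eqref{support} and the proof of Proposition~\ref{global}, the diameter of $\Sigma$ is bounded independently of the point and of $n'$. Moreover $\Sigma\subseteq P^{n'-3\max D_i-1}$. Since $S\in\mathcal I$ and $X$ has bounded geometry, $\|S1_\Sigma\|\to0$ uniformly as $n'\to\infty$. Thus for large $n'$,
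\[
\|[\widetilde F,u\oplus1]\|\le\|[F,u]\|+\max\bigl(\|S(u-1)\|,\|(u-1)S\|\bigr)<2 .
\]
Lemma~\ref{degenerate} and (F2) now show, as in Proposition~\ref{vanishing}, that $\xi$ vanishes in $K_*(\prod_iU_i)$. The straight-line homotopy in the proof of Theorem~\ref{main} preserves marginals. Hence $\xi$ vanishes in $K_*(P_D(X)^{n'})$ for $D=\max_iD_i$.
\end{proof}

\end{document}
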